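\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sgn}{sgn}

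\begin{document}

\title[Frames by orbits of commuting normal operators]{Frames by orbits of commuting normal operators and the Shapiro--Shields theorem in the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frames given by one orbit of a normal operator are governed by Carleson's interpolation condition. We prove a counterpart of this fact for several commuting normal operators. Suppose that the iterates of finitely many vectors, under the operators and their adjoints, form a Bessel sequence. If there are at most four operators, we show that the forward iterates form a frame if and only if the joint eigenvectors span the space and have expansions of uniformly bounded norm. For six operators this is false.

The result comes from an interpolation theorem. A sequence in $\DD^d$ that satisfies Chang's Carleson condition and is dual bounded in $H^p(\DD^d)$ is interpolating for $H^p(\DD^d)$, with no loss in the exponent. This holds for all $1<p<\infty$ if $d\le3$, and exactly for $1<p\le2$ if $d=4$.
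\end{abstract}

\maketitle

\section{Introduction}

Let $T=(T_1,\dots,T_d)$ be a tuple of commuting bounded operators on a separable Hilbert space $\HH$, and let $w_1,\dots,w_n\in\HH$. A signal that evolves under the adjoints of these operators can be stably recovered from its samples against the vectors $w_i$ precisely when
\begin{equation}\label{eq:orbits}
\{T^kw_i:\ k\in\N_0^d,\ 1\le i\le n\},\qquad T^k=T_1^{k_1}\cdots T_d^{k_d},
\end{equation}
is a frame of $\HH$. Deciding when this happens is the basic problem of dynamical sampling.

Two kinds of answers are known. The first describes all frames of orbits up to similarity, by means of model spaces. This was done for one operator by Christensen, Hasannasab and Philipp \cite{CHP}. Aguilera, Cabrelli, Carbajal and Paternostro \cite{ACCP} treated two commuting operators, at least one of them iterated over $\Z$, and forward iterations of several operators were studied in \cite{BC,DGL}. A model does not by itself tell us whether a given system is a frame.

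The second kind of answer is a spectral test, and it is available for one normal operator. By \cite{ACMT,ACCMP}, $\{T^kw\}_{k\ge0}$ is a frame if and only if $T$ is diagonal with simple eigenvalues $\la\in\DD$, the coordinates of $w$ have size comparable to $(1-|\la|^2)^{1/2}$, and
\begin{equation}\label{eq:carleson}
\inf_\la\prod_{\nu\ne\la}\Big|\frac{\la-\nu}{1-\bar\nu\la}\Big|>0 .
\end{equation}
See \cite{CMPP,CMS} for several generators. Condition \eqref{eq:carleson} says that each eigenvector, taken alone, can be expanded in the orbit at a bounded cost. That this is enough to expand every vector is the theorem of Carleson \cite{Ca} and of Shapiro and Shields \cite{SS}: normalized Szeg\H o kernels that are uniformly minimal form a Riesz sequence. This is a special property of these kernels. For instance, $\{|t|^{1/4}e^{ikt}\}_{k\in\Z}$ is Bessel and uniformly minimal in $L^2(-\pi,\pi)$, and it is not a Riesz sequence.

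For $d\ge2$ commuting normal operators, the same question leads to interpolation in the Hardy space of the polydisc, where Blaschke products are not available. There, interpolation for $H^2$ differs from interpolation for $H^\infty$ \cite{Am80}. Moreover, uniform minimality no longer implies the Bessel property \cite{CD}, so some Carleson condition has to be imposed. The standard geometric one is Chang's open set condition \cite{Ch}. Under this condition, Amar proved that a sequence which is dual bounded in $H^p(\DD^d)$ is interpolating for $H^s(\DD^d)$ for every $s<p$. Here \emph{dual bounded} is the $H^p$ form of uniform minimality, and the result covers $p\le2$ in all dimensions \cite{Am08} and all $p$ in the bidisc \cite{Am19}. The frame problem requires the endpoint $s=p=2$. To our knowledge, the endpoint was open for every $1<p<\infty$ and $d\ge 2$. For sequences on the diagonal of the bidisc it amounts to a theorem of Schuster and Seip on Bergman spaces \cite{ScS}, whose proof uses densities in one variable.

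In this paper we prove the endpoint result whenever the conjugate exponent of $p$ is at least $d-2$ (Theorem \ref{thm:interp}). This covers all $1<p<\infty$ in the bidisc and the tridisc, and $1<p\le2$ in dimension four. We deduce that, for at most four commuting normal operators, \emph{the lower frame bound of \eqref{eq:orbits} can be tested on one joint eigenvector at a time} (Theorem \ref{thm:frames}). The standing hypothesis is the operator form of Chang's condition. For a pair $T,L$ it asks that $\{T^kL^jw_i\}$ and $\{T^kL^{*j}w_i\}$ be Bessel sequences. For one generator, the test is a determinantal version of \eqref{eq:carleson} (Corollary \ref{cor:one}).

A restriction on the dimension is unavoidable. We show that the endpoint result fails whenever the conjugate exponent of $p$ is smaller than $\lfloor d/2\rfloor$ (Theorem \ref{thm:counter}). Thus our range of $p$ is exact for $d\le4$, and the frame criterion is false for six operators. We do not decide the case of five operators, nor whether the adjoints can be removed from the Bessel hypothesis. See Remark \ref{rem:final}.

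The main new ingredient is a strong maximal function in which the function may be damped, on each rectangle, by outer functions of one variable. It turns out to be of weak type $(1,1)$ in three parameters. The reason is that, of two incomparable dyadic boxes that meet in dimension three, one cuts the other in a slab, so the boxes through a point form a tournament. The selection of boxes follows C\'ordoba and Fefferman \cite{CF}, and the damping is in the spirit of Jones \cite{Jo}. This gives control of the loss as $s\to p$. We then reach the endpoint with the nonlinear commutator estimate of Rochberg and Weiss \cite{RW}, in the form used by Iwaniec and Sbordone \cite{IS}. In the critical case these two estimates balance exactly, and a pigeonhole argument on the sizes of the dual functions provides the missing small factor.

Section \ref{sec:prelim} fixes the notation. The interpolation theorem is proved in Section \ref{sec:interp} and applied to frames in Section \ref{sec:frames}. Section \ref{sec:counter} contains the counterexamples.

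\section{Preliminaries}\label{sec:prelim}

We write $\N_0=\N\cup\{0\}$, and we denote by $\DD$ the unit disc and by $\TT$ the unit circle. Integrals over $\TT^d$ are taken with respect to normalized Lebesgue measure. We write $|\Omega|$ for the measure of a set and $\langle g\rangle_\Omega$ for the mean of $g$ over it. Throughout,
\[
1<p<\infty,\qquad \frac1p+\frac1q=1,\qquad \kappa=\max(1,d-2).
\]
The conjugate of any other exponent $s$ is written $s'$.

\subsection{Hardy spaces and rectangles}
Let $\KK$ be a separable Hilbert space, with norm $|\cdot|$. For $1<s<\infty$, the Hardy space $H^s(\DD^d,\KK)$ is the range of the Riesz projection $P_+$, which is bounded on $L^s(\TT^d,\KK)$. For $\la\in\DD^d$ we put
\[
S_\la(z)=\prod_{j=1}^d\frac1{1-\bar\la_jz_j},\qquad \mu_\la=\|S_\la\|_2^{-2}=\prod_{j=1}^d(1-|\la_j|^2).
\]
Then $\int\langle f,S_\la e\rangle=\langle f(\la),e\rangle$ for $f\in H^s(\DD^d,\KK)$ and $e\in\KK$.

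For $\zeta\in\DD$, let $I_\zeta$ be the dyadic arc that contains $\zeta/|\zeta|$ and satisfies $|I_\zeta|/2<1-|\zeta|\le|I_\zeta|$, with $I_0=\TT$. For $\la\in\DD^d$, let $R_\la=I_{\la_1}\times\dots\times I_{\la_d}$, so that $|R_\la|\asymp\mu_\la$. We denote by $M$ the strong maximal operator, taken over all products of arcs. It is bounded on $L^s(\TT^d)$ for $s>1$. The Poisson integral of a function $g\ge0$ satisfies the standard estimates
\begin{equation}\label{eq:poisson}
\langle g\rangle_{R_\la}\lesssim\cP g(\la)\lesssim\inf_{R_\la}Mg .
\end{equation}

\subsection{Chang's condition and interpolation}
Given a countable set $\Lambda\subset\DD^d$, we denote by $\ell^s(\Lambda)$ the \emph{weighted} space with norm $\|a\|_s=(\sum_\la\mu_\la|a_\la|^s)^{1/s}$.

\begin{definition}
The set $\Lambda$ satisfies \emph{Chang's condition} with constant $K$ if
\begin{equation}\label{eq:chang}
\sum_{\la\in\Lambda:\ R_\la\subset\Omega}\mu_\la\le K|\Omega|\qquad\text{for every measurable }\Omega\subset\TT^d .
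\end{equation}
\end{definition}

If we apply \eqref{eq:chang} to the level sets of a function $g\ge0$ and integrate, we obtain
\begin{equation}\label{eq:packing}
\sum_{\la}\mu_\la\Big(\inf_{R_\la}g\Big)^r\le K\int g^r,\qquad r>0 .
\end{equation}
This step works for any family of sets in place of $\{R_\la\}$. Together with \eqref{eq:poisson}, it shows that $g\mapsto(\cP g(\la))_\la$ is bounded from $L^s(\TT^d)$ to $\ell^s(\Lambda)$ for $1<s<\infty$. In particular, so is the restriction of $H^s$ functions to $\Lambda$.

\begin{definition}
The set $\Lambda$ is \emph{interpolating} for $H^p(\DD^d)$ if $f\mapsto f|_\Lambda$ maps $H^p(\DD^d)$ onto $\ell^p(\Lambda)$. It is \emph{dual bounded} in $H^p(\DD^d)$ if there are $D<\infty$ and functions $f_\la\in H^p(\DD^d)$ such that $f_\la(\nu)=\delta_{\la,\nu}$ and $\|f_\la\|_p^p\le D^p\mu_\la$ for all $\la,\nu\in\Lambda$.
\end{definition}

Given unit vectors $e_\la\in\KK$, we define on finitely supported sequences
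\begin{equation}\label{eq:A}
Aa=\sum_\la\mu_\la a_\la S_\la e_\la .
\end{equation}
In the scalar case we always take $e_\la=1$.

\begin{lemma}\label{lem:A}
Assume \eqref{eq:chang}. Then $A:\ell^s(\Lambda)\to L^s(\TT^d,\KK)$ is bounded, uniformly for $s$ in a compact subset of $(1,\infty)$, with a bound that depends only on that subset, $d$ and $K$. In the scalar case, $\Lambda$ is interpolating for $H^p(\DD^d)$ if and only if $A$ is bounded below on $\ell^q(\Lambda)$.
\end{lemma}

\begin{proof}
The operator $A$ is the adjoint of $g\mapsto(\langle P_+g(\la),e_\la\rangle)_\la$. This map is bounded from $L^{s'}$ to $\ell^{s'}(\Lambda)$, because $|P_+g(\la)|\le\cP(|P_+g|)(\la)$. The last claim holds because an operator is onto if and only if its adjoint is bounded below.
\end{proof}

\section{Interpolation in the polydisc}\label{sec:interp}

The goal of this section is the following theorem. We state it for vector-valued functions, since that is the form needed for several generators.

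\begin{theorem}\label{thm:interp}
Let $q\ge d-2$, and let $\Lambda\subset\DD^d$ satisfy Chang's condition with constant $K$. Let $e_\la\in\KK$ be unit vectors. Suppose that there are $D\ge1$ and $f_\la\in H^p(\DD^d,\KK)$ such that
\begin{equation}\label{eq:dual}
\langle f_\la(\nu),e_\nu\rangle=\delta_{\la,\nu},\qquad\|f_\la\|_p^p\le D^p\mu_\la\qquad(\la,\nu\in\Lambda).
\end{equation}
Then $\|Aa\|_q\ge c\|a\|_q$ for all $a\in\ell^q(\Lambda)$, where $c=c(d,p,K,D)>0$.

In particular, if $q\ge d-2$, a set satisfying Chang's condition is interpolating for $H^p(\DD^d)$ if and only if it is dual bounded in $H^p(\DD^d)$.
\end{theorem}

The second statement follows from the first, Lemma \ref{lem:A} and the open mapping theorem. To prove the first one, we will multiply the functions $f_\la$ by bounded analytic functions that reduce their overlap. We begin with the real variable estimate behind this construction.

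\subsection{A damped maximal function}

\begin{definition}
Let $0<t\le1$ and let $R=I_1\times\dots\times I_d$ be a dyadic rectangle. A \emph{$t$-penalty} on $R$ is a function $\varphi(x)=\varphi_1(x_1)+\dots+\varphi_d(x_d)$ such that each $\varphi_j$ is nonnegative and vanishes outside $I_j$, and $\langle\varphi\rangle_R\le t$. For an integrable $g\ge0$ we put
\[
\av_t(g,R)=\inf_\varphi\,\langle ge^{-\varphi}\rangle_R,\qquad M_tg(x)=\sup_{R\ni x}\av_t(g,R),
\]
where $\varphi$ runs over the $t$-penalties on $R$, and $R$ over the dyadic rectangles.
\end{definition}

By Chebyshev's inequality, $\av_t(g,R)=0$ only if $g=0$ a.e.\ on $R$. Hence the infimum is always attained up to a factor of $2$.

\begin{lemma}\label{lem:weak}
If $d\le3$, then for all $\alpha>0$,
\[
|\{M_tg>\alpha\}|\lesssim\frac1{t\alpha}\int g ,
\]
with an absolute constant.
\end{lemma}

\begin{proof}
It is enough to estimate the measure of the union of a finite family $\cR$ of dyadic rectangles with $\av_t(g,R)>\alpha$. We may assume that no member of $\cR$ contains another one.

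We go through $\cR$ in any order, and we select $R$ if the sum of the indicators of the previously selected rectangles has mean at most $1$ over $R$. Let $\cS$ be the selected family, $N=\sum_{R\in\cS}\one_R$ and $V=\sum_{R\in\cS}|R|$. Expanding the square, we get
\[
\sum_{R\in\cS}|R|\,\langle N\rangle_R=\int N^2\le3V .
\]
Every $R\in\cR$, selected or not, has $\langle N\rangle_R\ge1$. Therefore
\begin{equation}\label{eq:union}
\Big|\bigcup_{R\in\cR}R\Big|\le\|MN\|_2^2\lesssim V .
\end{equation}
Moreover, the family $\cS'=\{R\in\cS:\langle N\rangle_R\le6\}$ satisfies $\sum_{R\in\cS'}|R|\ge V/2$.

For $R,R'\in\cS$, write $R\to R'$ if $R\cap R'\neq\emptyset$ and exactly one side of $R'$ is strictly shorter than the corresponding side of $R$. In that case the other sides of $R'$ contain those of $R$, so the restriction of $\one_{R'}$ to $R$ depends on one variable only. Define on $R$
\[
\varphi_R=\frac t6\sum_{R':\,R\to R'}\one_{R'} .
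\]
Since $\varphi_R\le tN/6$, this function agrees on $R$ with a $t$-penalty whenever $R\in\cS'$.

Fix a point $x$, and let $R\ne R'$ be members of $\cS$ that contain $x$. Each of them is strictly shorter than the other in at least one direction. Since there are at most three directions, one of them is strictly shorter in exactly one. Thus $R\to R'$ or $R'\to R$. It follows that among any $l$ members of $\cS$ containing $x$, there is one that sends arrows to at least $(l-1)/2$ of the others. Hence, if the numbers $\varphi_R(x)$, $x\in R\in\cS$, are arranged in increasing order, the $l$-th one is at least $t(l-1)/12$. This gives
\[
\sum_{R\in\cS}\one_R(x)e^{-\varphi_R(x)}\le\sum_{l\ge0}e^{-tl/12}\le\frac{13}t .
\]
Consequently,
\[
\frac{\alpha V}2\le\sum_{R\in\cS'}|R|\av_t(g,R)\le\sum_{R\in\cS'}\int_Rge^{-\varphi_R}\le\frac{13}t\int g ,
\]
and \eqref{eq:union} finishes the proof.
\end{proof}

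\begin{lemma}\label{lem:strong}
For every $d$ and $1<r\le2$,
\[
\int(M_tg)^r\lesssim t^{-1}(r-1)^{-\kappa}\int g^r ,
\]
with a constant that depends only on $d$.
\end{lemma}

\begin{proof}
Let $d\le3$. Since penalties are nonnegative, $M_tg\le M_t(g\one_{\{g>\alpha/2\}})+\alpha/2$. Then Lemma \ref{lem:weak} gives
\[
\int(M_tg)^r\lesssim\frac1t\int_0^\infty\alpha^{r-2}\Big(\int_{\{g>\alpha/2\}}g\Big)\,d\alpha\lesssim\frac1{t(r-1)}\int g^r .
\]
If $d>3$, write $x=(x',x'')\in\TT^3\times\TT^{d-3}$, and let $M''$ be the composition of the dyadic maximal operators in the last $d-3$ variables. Using only penalties that depend on $x'$, we see that
\[
M_tg(x',x'')\le M_t\big[M''g(\cdot,x'')\big](x'),
\]
where $M_t$ on the right acts on $\TT^3$. By Doob's inequality, each factor of $M''$ multiplies $\int g^r$ by at most $(r/(r-1))^r\lesssim(r-1)^{-1}$. The claim follows from the case $d=3$.
\end{proof}

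\subsection{Localizing multipliers}
We now turn penalties into analytic functions.

\begin{proposition}\label{prop:mult}
Assume \eqref{eq:chang}. Let $1<r\le2$ and $0\le g\in L^r(\TT^d)$. There are $h_\la\in H^\infty(\DD^d)$ with $\|h_\la\|_\infty\le1$ and $|h_\la(\la)|\gtrsim1$ such that
\[
\sum_\la\mu_\la\Big(\frac1{\mu_\la}\int|h_\la|\,g\Big)^r\lesssim(r-1)^{-\kappa}\int g^r .
\]
The constants depend only on $d$ and $K$.
\end{proposition}

\begin{proof}
Call $k\in\Z^d$ admissible for $\la$ if $-\frac12<k_j|I_{\la_j}|\le\frac12$ for all $j$. In that case let $R_\la^k$ be the dyadic rectangle obtained by translating the $j$-th side of $R_\la$ by $k_j$ times its length, for each $j$. For fixed $\la$ these rectangles partition $\TT^d$. Put
\[
\omega(k)=\prod_j(1+|k_j|),\qquad t_k=\omega(k)^{-2},
\]
and note that $\sum_kt_k<\infty$. All the sums below are restricted to admissible pairs.

The set $R_\la\cup R_\la^k$ lies in a product of arcs of measure $\omega(k)|R_\la|$. So, if $R_\la^k\subset\Omega$, then $R_\la\subset\{M\one_\Omega\ge1/\omega(k)\}$, and this set has measure $\lesssim\omega(k)^2|\Omega|$. Hence, for fixed $k$, the family $\{R_\la^k\}_\la$ satisfies \eqref{eq:chang} with a constant $\lesssim\omega(k)^2$. By \eqref{eq:packing} and Lemma \ref{lem:strong},
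\begin{equation}\label{eq:shifted}
\sum_\la\mu_\la\av_{t_k}(g,R_\la^k)^r\lesssim\omega(k)^2\int(M_{t_k}g)^r\lesssim\omega(k)^4(r-1)^{-\kappa}\int g^r .
\end{equation}

Fix $\la$. For each admissible $k$, choose a $t_k$-penalty $\varphi^k=\sum_j\varphi^k_j$ on $R_\la^k$ that attains $\av_{t_k}(g,R^k_\la)$ up to a factor of $2$. The function $\Phi_j=\sum_k\varphi_j^k$ is nonnegative on $\TT$, and
\[
\int_\TT\Phi_j\le|I_{\la_j}|\sum_kt_k\lesssim1-|\la_j| .
\]
Thus $\cP\Phi_j(\la_j)\lesssim1$, and the outer function $O_j$ with boundary modulus $e^{-\Phi_j}$ satisfies $|O_j(\la_j)|\gtrsim1$. Define
\[
h_\la(z)=\prod_{j=1}^dO_j(z_j)\Big(\frac{1-|\la_j|}{1-\bar\la_jz_j}\Big)^6 .
\]
Then $\|h_\la\|_\infty\le1$, $|h_\la(\la)|\gtrsim1$, and $|h_\la|\lesssim\omega(k)^{-6}e^{-\varphi^k}$ a.e.\ on $R_\la^k$. Therefore
\[
\frac1{\mu_\la}\int|h_\la|\,g\lesssim\sum_k\omega(k)^{-6}\av_{t_k}(g,R_\la^k).
\]
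We conclude by Minkowski's inequality and \eqref{eq:shifted}, since $\sum_k\omega(k)^{-6+4/r}\le\sum_kt_k$.
\end{proof}

\subsection{Reaching the endpoint}
The next lemma is a case of the commutator estimate of \cite{RW,IS}. We include the short proof.

\begin{lemma}\label{lem:comm}
Assume \eqref{eq:chang}, and let $0<\eps<\eps_0=\frac12\min(1,q-1)$ and $s=q/(1-\eps)$. If $a$ is finitely supported and $\|a\|_q=1$, then
\[
\big\|A(a|a|^{-\eps})\big\|_s\lesssim\eps+\|Aa\|_q^{1-\eps},
\]
with a constant that depends only on $d$, $p$ and $K$.
\end{lemma}

\begin{proof}
Let $u=Aa$, which is a bounded function. Expressions such as $u|u|^{-z}$ are understood to vanish where $u$ does. Take a simple $\KK$-valued function $g$ with $\|g\|_{s'}=1$, put $\beta(z)=s'\big(1-\frac{1-z}q\big)$, and define for $|z|<\eps_0$
\[
F(z)=\int_{\{g\ne0\}}\big\langle A(a|a|^{-z})-u|u|^{-z},\,g\big\rangle\,|g|^{\beta(z)-1}.
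\]
This function is analytic and $F(0)=0$. If $\sigma=q/(1-\operatorname{Re}z)$, then
\[
\big\|a|a|^{-z}\big\|_\sigma=1,\qquad\big\||g|^{\operatorname{Re}\beta(z)}\big\|_{\sigma'}=1,\qquad\big\|u|u|^{-z}\big\|_\sigma=\|u\|_q^{1-\operatorname{Re}z}.
\]
So $|F|\lesssim1$ by H\"older's inequality and Lemma \ref{lem:A}, and Schwarz's lemma gives $|F(\eps)|\lesssim\eps$. Since $\beta(\eps)=1$ and $g$ is arbitrary, $\|A(a|a|^{-\eps})-u|u|^{-\eps}\|_s\lesssim\eps$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interp}]
Let $a$ be finitely supported, with $\|a\|_q=1$. Let $\eta>0$ be a small number, which will be chosen at the end in terms of $d,p,K,D$. The implicit constants in this proof depend only on $d,p,K,D$, and not on $\eta$.

\emph{Step 1: choice of an exponent.} For $0<\eps\le\eta^2$ and $\la\in\Lambda$, we split $\TT^d$ into the sets
\begin{gather*}
X_{\la,1}=\{|f_\la|\le e^{\eta/\eps}\},\qquad X_{\la,2}=\{e^{\eta/\eps}<|f_\la|\le e^{1/(\eta\eps)}\},\\
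X_{\la,3}=\{|f_\la|>e^{1/(\eta\eps)}\}.
\end{gather*}
We say that $\la$ is \emph{good} for $\eps$ if $\int_{X_{\la,2}}|f_\la|^p\le\eta^p\mu_\la$. The sets $X_{\la,2}$ that correspond to $\eps=\eta^2,\eta^4,\eta^6,\dots$ are disjoint. By \eqref{eq:dual}, each $\la$ fails to be good for at most $(D/\eta)^p$ of these values. Let $N=\lceil2(D/\eta)^p\rceil$. By averaging, there is $\eps\in\{\eta^2,\dots,\eta^{2N}\}$ for which the set $\Lambda_0$ of good points satisfies
\[
\sum_{\la\in\Lambda_0}\mu_\la|a_\la|^q\ge\frac12 .
\]
We fix this $\eps$ and put $s=q/(1-\eps)$, $b=a|a|^{-\eps}$ and $U=Ab$. Since $|b|^s=|a|^q$, we have
\begin{equation}\label{eq:half}
\|b\one_{\Lambda_0}\|_s\ge\tfrac12 .
\end{equation}

\emph{Step 2: the three parts of $f_\la$.} Let
\[
\theta_1=\frac\eps\eta,\qquad\theta_2=0,\qquad\theta_3=-\frac\eps{2q},\qquad\frac1{\sigma_i}=\frac1q+\theta_i,\qquad\frac1{\sigma_i'}=\frac1p-\theta_i .
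\]
Note that $|\theta_i|\le\eta$. For small $\eta$ we thus have $1<\sigma_i<\infty$, $p|\theta_i|\le1$ and
\[
r_i:=\frac s{\sigma_i}=1+s\Big(\theta_i+\frac\eps q\Big)\in(1,2].
\]
Put $\alpha_{\la,i}=\big(\mu_\la^{-1}\int_{X_{\la,i}}|f_\la|^{\sigma_i'}\big)^{1/\sigma_i'}$. Since $(\sigma_i'-p)/\sigma_i'=p\theta_i$, it follows from \eqref{eq:dual} that $\alpha_{\la,i}\le D^2\sup_{X_{\la,i}}|f_\la|^{p\theta_i}$. Using this for $i=1,3$, we obtain for $\la\in\Lambda_0$
\[
\alpha_{\la,1}\le D^2e^p,\qquad\alpha_{\la,2}\le\eta,\qquad\alpha_{\la,3}\le D^2e^{-p/(2q\eta)}\lesssim\eta .
\]
On the other hand, $r_1-1\ge\eps/\eta$, while $r_2-1$ and $r_3-1$ are at least $\eps/2$. Hence
\begin{equation}\label{eq:alpha}
\frac{\alpha_{\la,i}}{r_i-1}\lesssim\frac\eta\eps\qquad(\la\in\Lambda_0,\ i=1,2,3).
\end{equation}

\emph{Step 3: recovering $b$ from $U$.} Let $h_{\la,i}$ be the functions given by Proposition \ref{prop:mult} for $g=|U|^{\sigma_i}$ and $r=r_i$. The numbers $\beta_{\la,i}=\big(\mu_\la^{-1}\int|h_{\la,i}|\,|U|^{\sigma_i}\big)^{1/\sigma_i}$ satisfy
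\begin{equation}\label{eq:beta}
\|(\beta_{\la,i})_\la\|_s\lesssim(r_i-1)^{-\kappa/s}\|U\|_s\le\frac{\|U\|_s}{r_i-1}.
\end{equation}
Here we used the hypothesis on the dimension, which gives $\kappa\le q\le s$.

Let $h_\la=h_{\la,1}h_{\la,2}h_{\la,3}$. Then $|h_\la(\la)|\gtrsim1$ and $|h_\la|^{\sigma_i}\le|h_{\la,i}|$ for each $i$. By \eqref{eq:A} and \eqref{eq:dual},
\[
\int\langle h_\la f_\la,U\rangle=\mu_\la\overline{b_\la}\,h_\la(\la).
\]
H\"older's inequality on each of the sets $X_{\la,i}$ now gives $|b_\la|\lesssim\sum_{i=1}^3\alpha_{\la,i}\beta_{\la,i}$. Combining this with \eqref{eq:half}, \eqref{eq:alpha}, \eqref{eq:beta} and Lemma \ref{lem:comm}, we find a constant $c_1=c_1(d,p,K,D)$ such that
\[
\frac12\le c_1\,\frac\eta\eps\,\big(\eps+\|Aa\|_q^{1-\eps}\big).
\]
Finally, we choose $\eta$ so small that, in addition, $c_1\eta\le1/4$. Then $\|Aa\|_q^{1-\eps}\ge\eps$, and so $\|Aa\|_q\ge\eps^2\ge\eta^{4N}$. This bound depends only on $d,p,K,D$. It extends to all of $\ell^q(\Lambda)$ by density.
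\end{proof}

\section{Frames of orbits of normal operators}\label{sec:frames}

Let $T_1,\dots,T_d$ be commuting bounded normal operators on $\HH$. By Fuglede's theorem they also commute with one another's adjoints. For $k\in\Z^d$ we put $T^{[k]}=T_1^{[k_1]}\cdots T_d^{[k_d]}$, where $T_j^{[l]}=T_j^l$ if $l\ge0$ and $T_j^{[l]}=(T_j^*)^{-l}$ if $l<0$.

\begin{theorem}\label{thm:frames}
Let $d\le4$, and let $w_1,\dots,w_n\in\HH$ be such that $\{T^{[k]}w_i:k\in\Z^d,\ 1\le i\le n\}$ is a Bessel sequence. The following are equivalent.
\begin{enumerate}[label=\rm\roman*)]
\item The system $\{T^kw_i:k\in\N_0^d,\ 1\le i\le n\}$ is a frame of $\HH$.
\item The joint eigenvectors of $T$ span a dense subspace of $\HH$, and there is $D<\infty$ such that every joint eigenvector $v$ has an expansion
\[
v=\sum_{k\in\N_0^d}\sum_{i=1}^nc_{k,i}T^kw_i\qquad\text{with}\qquad\sum_{k,i}|c_{k,i}|^2\le D^2\|v\|^2 .
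\]
\end{enumerate}
\end{theorem}

Replacing all the operators by their adjoints conjugates the Gram matrix of each forward orbit. Hence, for $d=1$ the hypothesis only says that the forward orbits are Bessel. For a pair $T,L$, it says that $\{T^kL^jw_i\}_{k,j\ge0}$ and $\{T^kL^{*j}w_i\}_{k,j\ge0}$ are Bessel.

\begin{proof}
Assume i), with lower frame bound $c_0$. For $x\in\HH$,
\[
c_0\|T_j^{*l}x\|^2\le\sum_{i}\sum_{k:\,k_j\ge l}|\langle x,T^kw_i\rangle|^2\longrightarrow0\qquad(l\to\infty).
\]
So the joint spectral measure of $T$ is carried by $\DD^d$. If $Q$ is the spectral projection of the closed polydisc of radius $\rho<1$, then
\[
c_0\dim Q\HH\le\sum_{k,i}\|QT^kw_i\|^2\le\sum_{k,i}\rho^{2|k|}\|w_i\|^2<\infty .
\]
Thus $\HH$ is spanned by joint eigenvectors. The canonical frame expansion gives ii) with $D^2=1/c_0$.

Now assume ii). Let $\Lambda$ be the set of joint eigenvalues, and let $\HH_\la$ be the corresponding eigenspaces, which are mutually orthogonal. Define $W:\HH\to\CC^n$ by $Wx=(\langle x,w_i\rangle)_i$. For $v\in\HH_\la$ we have $\langle T^kw_i,v\rangle=\la^k\langle w_i,v\rangle$. If $v\ne0$, then $Wv\ne0$ by ii), and the Bessel property forces $\la\in\DD^d$.

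As in \cite{ACCP}, we regard the synthesis operator as acting on a function space. Let $C:H^2(\DD^d,\CC^n)\to\HH$ be the bounded operator that sends $z^k$ times the $i$-th coordinate vector to $T^kw_i$. For $v\in\HH_\la$ we have $C^*v=S_\la Wv$. By ii), $v=Cf$ for some $f$ with $\|f\|\le D\|v\|$, so $\|v\|^2=\langle f,C^*v\rangle\le D\|v\|\,\|C^*v\|$. Therefore
\begin{equation}\label{eq:size}
D^{-1}\|v\|\le\mu_\la^{-1/2}|Wv|\le\|C\|\,\|v\|,\qquad v\in\HH_\la .
\end{equation}

We claim that $\Lambda$ satisfies Chang's condition. Let $B$ be the Bessel bound in the hypothesis, and fix a unit vector $u_\la$ in each $\HH_\la$. For $g\in L^2(\TT^d)$, the vector $y_i=\sum_{k\in\Z^d}\widehat g(k)T^{[k]}w_i$ satisfies $\|y_i\|^2\le B\|g\|_2^2$ and $\langle y_i,u_\la\rangle=\cP g(\la)\langle w_i,u_\la\rangle$. By \eqref{eq:size} and Bessel's inequality,
\[
D^{-2}\sum_\la\mu_\la|\cP g(\la)|^2\le\sum_{\la,i}|\langle y_i,u_\la\rangle|^2\le nB\|g\|_2^2 .
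\]
Taking $g=\one_\Omega$ and using \eqref{eq:poisson}, we get \eqref{eq:chang}.

Let $x=\sum_{\la\in F}x_\la$, where $F\subset\Lambda$ is finite and $0\ne x_\la\in\HH_\la$. Put
\[
v_\la=\frac{x_\la}{|Wx_\la|},\qquad e_\la=Wv_\la,\qquad a_\la=\frac{|Wx_\la|}{\mu_\la}.
\]
The $e_\la$ are unit vectors, $C^*x=Aa$, and $\|a\|_2\ge\|x\|/D$ by \eqref{eq:size}. By ii), we can choose $f_\la$ with $Cf_\la=v_\la/\|v_\la\|^2$ and $\|f_\la\|_2\le D/\|v_\la\|$. Then $\|f_\la\|_2\le D\|C\|\mu_\la^{1/2}$, again by \eqref{eq:size}, and
\[
\langle f_\la(\nu),e_\nu\rangle=\langle f_\la,C^*v_\nu\rangle=\delta_{\la,\nu}\qquad(\la,\nu\in F).
\]
We apply Theorem \ref{thm:interp} to $F$, with $p=q=2\ge d-2$. It gives $\|C^*x\|\ge c\|x\|/D$, with $c>0$ independent of $x$. Such vectors $x$ are dense in $\HH$, so i) holds.
\end{proof}

For one generator the test can be written in terms of the eigenvalues. Given a finite set $F\subset\DD^d$, let
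\[
\Delta(F)=\det\bigg[\prod_{j=1}^d\frac{\sqrt{1-|\la_j|^2}\sqrt{1-|\nu_j|^2}}{1-\la_j\bar\nu_j}\bigg]_{\la,\nu\in F},\qquad\Delta(\emptyset)=1 .
\]

\begin{corollary}\label{cor:one}
Let $d\le4$ and let $\Lambda\subset\DD^d$ satisfy Chang's condition. Let $\{u_\la\}_{\la\in\Lambda}$ be an orthonormal basis of $\HH$, let $T_ju_\la=\la_ju_\la$, and let $w\in\HH$. Then $\{T^kw\}_{k\in\N_0^d}$ is a frame of $\HH$ if and only if
\[
|\langle w,u_\la\rangle|^2\asymp\mu_\la\qquad\text{and}\qquad\inf\Big\{\frac{\Delta(F)}{\Delta(F\setminus\{\la\})}:\ \la\in F\subset\Lambda,\ F\text{ finite}\Big\}>0 .
\]
\end{corollary}

\begin{proof}
The analysis operator sends $u_\la$ to $\langle u_\la,w\rangle S_\la$. So the orbit is a frame if and only if the first condition holds and the unit vectors $\mu_\la^{1/2}S_\la$ form a Riesz sequence. By Lemma \ref{lem:A} and Theorem \ref{thm:interp}, the latter holds if and only if $\Lambda$ is dual bounded in $H^2(\DD^d)$, that is, if and only if these vectors are uniformly minimal. The quotient of Gram determinants is the squared distance from $\mu_\la^{1/2}S_\la$ to the span of $\{S_\nu:\nu\in F\setminus\{\la\}\}$.
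\end{proof}

When $d=1$, Cauchy's determinant formula turns the second condition into \eqref{eq:carleson}.

\section{Counterexamples in higher dimensions}\label{sec:counter}

In this section we show that the previous results do not extend to all dimensions.

\begin{theorem}\label{thm:counter}
If $q<\lfloor d/2\rfloor$, there is a set $\Lambda\subset\DD^d$ that satisfies Chang's condition and is dual bounded in $H^p(\DD^d)$, but is not interpolating for $H^p(\DD^d)$. In particular, Theorem \ref{thm:frames} is false for every $d\ge6$, even with one generator.
\end{theorem}

Appending a zero coordinate to all the points preserves the three properties, so we may assume that $d=2m$ with $m>q$. In this section the constants depend only on $p$ and $m$. The set $\Lambda$ will be built from one sequence in $\DD$ that just fails to be interpolating for the Bergman space $L^p_a$ of the disc. Lacunary constructions of this type go back to Horowitz \cite{Ho}.

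Let $\rho=2^{-1/p}$, and put
\[
Z_n=\{\zeta:\zeta^{2^n}=\rho\},\qquad Z=\bigcup_{n\ge0}Z_n,\qquad Z^i=\bigcup_{n\equiv i\ (\mathrm{mod}\ m)}Z_n\quad(1\le i\le m).
\]
We call $Z^1,\dots,Z^m$ the \emph{colors}. Note that $1-|\zeta|\asymp2^{-n}$ on $Z_n$. We identify $\zeta\in Z$ with $(\zeta,\zeta)\in\DD^2$, so that $\ell^p(Z)$ has the weights $(1-|\zeta|^2)^2$. By a theorem of Horowitz and Oberlin \cite{HO}, restriction to the diagonal maps $H^p(\DD^2)$ boundedly onto $L^p_a$. Hence it makes no difference whether we interpolate on $Z$ by functions of $L^p_a$ or of $H^p(\DD^2)$.

Each dyadic arc $I$ equals $I_\zeta$ for a bounded number of $\zeta\in Z$. If $I^-$ and $I^+$ are the halves of $I$, the sets $I^-\times I^+$ are pairwise disjoint, and each fills a quarter of $I\times I$. So $Z$ satisfies Chang's condition in $\DD^2$. Taking products of these sets, we see that the $m$-fold product $Z\times\dots\times Z$ satisfies it in $\DD^{2m}$.

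\begin{lemma}\label{lem:Z}
\leavevmode
\begin{enumerate}[label=\rm\roman*)]
\item The set $Z$ is not interpolating.
\item Each set $Z\setminus Z^i$ is interpolating.
\item Let $\zeta\in Z^i$, $\delta=1-|\zeta|$ and $J\in\N$. There is $G\in L^p_a$ such that the sequence $E=\one_{\{\zeta\}}-G|_Z$ is supported in $Z^i$ and
\[
\|G\|_{L^p_a}\lesssim J^{1/p}\delta^{2/p},\qquad\|E\|_p\lesssim J^{-1/q}\delta^{2/p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\mathfrak m(f,r)$ for the $L^p$ mean of $f$ over the circle of radius $r$.

i) Otherwise some nonzero $f\in L^p_a$ would vanish on $Z\setminus Z_0$. Jensen's formula at the radius $r_N=\rho^{2^{-N}}$ gives
\[
\log\mathfrak m(f,r_N)\ge c_f+\sum_{n=1}^N(1-2^{n-N})\log\frac1\rho\ge c_f+\frac{N-2}p\log2,
\]
with $c_f\in\mathbb R$ independent of $N$. Since $r_{N+1}-r_N\asymp2^{-N}$, this contradicts $\int_0^1\mathfrak m(f,r)^p\,dr<\infty$.

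ii) We treat two cases at once, because the second is needed for iii). Let $\mathcal N$ be either $\{n\ge0:n\not\equiv i\pmod m\}$ or $\N_0$, and let $\gamma=1-1/m$ or $\gamma=1$ be its density. Define
\[
F(z)=\prod_{n\in\mathcal N}\psi(z^{2^n}),\qquad\psi(z)=\frac1\rho\,\frac{\rho-z}{1-\rho z}.
\]
On $\DD$ we have $|\psi|\le1/\rho$ and $|\psi(z)-1|\lesssim|z|$. If $2^{-N-1}<1-|z|\le2^{-N}$, we use the first bound for $n\le N$ and the second for $n>N$. This gives
\[
|F(z)|\lesssim\rho^{-\gamma N}\asymp(1-|z|)^{-\gamma/p}.
\]

Let $\zeta\in Z_N$ with $N\in\mathcal N$, and let $\delta=1-|\zeta|$. For $l\ge1$, the factors of index $N-l$ and $N+l$ satisfy
\[
\rho\,|\psi(\zeta^{2^{N-l}})|\ge\frac{\rho^{2^{-l}}-\rho}{1-\rho^{1+2^{-l}}},\qquad\psi(\zeta^{2^{N+l}})=\psi(\rho^{2^l}).
\]
The right-hand sides are positive and equal to $1-O(2^{-l})$, so their products over any set of indices $l$ are bounded below. The factor of index $N$ has a derivative of modulus at least $2^N$ at $\zeta$. Thus $|F'(\zeta)|\gtrsim\delta^{-1-\gamma/p}$.

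The function $g(z)=F(z)/(F'(\zeta)(z-\zeta))$ agrees with $\one_{\{\zeta\}}$ on $\bigcup_{n\in\mathcal N}Z_n$, and
\[
|g(z)|\lesssim\frac\delta{|1-\bar\zeta z|}\Big(\frac\delta{1-|z|}\Big)^{\gamma/p}.
\]
Indeed, if $|z-\zeta|\ge\delta/2$ then $|1-\bar\zeta z|\le5|z-\zeta|$, and the remaining points are covered by the maximum principle. Integrating over circles, we get
\begin{equation}\label{eq:means}
\mathfrak m(g,1-y)^p\lesssim\delta\,(\delta/y)^\gamma\min(1,\delta/y)^{p-1},\qquad0<y<1 .
\end{equation}
If $\gamma=1-1/m$, then $\gamma<1<\gamma+p-1$, because $1/m<1/q<p-1$. Integrating \eqref{eq:means} in $y$ then gives $\|g\|_{L^p_a}^p\lesssim\delta^2$. Hence $Z\setminus Z^i$ is dual bounded, and it is interpolating by Theorem \ref{thm:interp} with $d=2$.

iii) Let $\zeta\in Z_N$, and let $g$ be the function above for $\gamma=1$, so that $g|_Z=\one_{\{\zeta\}}$. Put $y_n=c2^{-n}$. Here $c>0$ is so small that, for each $n$, the discs of radius $y_n$ centered at the points of $Z_n$ are disjoint and lie in $\{|z|<1-y_n\}$. For an analytic function $f$, let $[f]_n=2^{-n/p}\mathfrak m(f,1-y_n)$. By subharmonicity,
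\[
\|f|_{Z_n}\|_p\lesssim[f]_n,\qquad\|f\|_{L^p_a}^p\lesssim\sum_{n\ge0}[f]_n^p .
\]
From \eqref{eq:means} we have $[g]_n\lesssim\delta^{2/p}\min(1,2^{(n-N)/q})$.

For $j\ge1$, let $g_j(z)=g((1-y_{N+j})z)$. Since the means increase with the radius, $[g_j]_n\le[g]_n$ for all $n$, and
\begin{equation}\label{eq:high}
[g_j]_n\le2^{-(n-N-j)/p}[g]_{N+j}\lesssim2^{-(n-N-j)/p}\delta^{2/p},\qquad n\ge N+j .
\end{equation}
By Cauchy's estimate,
\[
\mathfrak m(g-g_j,1-y_n)\le y_{N+j}\,\mathfrak m(g',1-y_n)\lesssim\frac{y_{N+j}}{y_n}\,\mathfrak m(g,1-y_{n+1}),
\]
and therefore
\begin{equation}\label{eq:low}
[g-g_j]_n\lesssim2^{n-N-j}\delta^{2/p},\qquad n\le N+j .
\end{equation}

Let $G_0=\frac1J\sum_{j=1}^Jg_j$. Using $[G_0]_n\le[g]_n$ for $n\le N+J$ and \eqref{eq:high} for $n>N+J$, we get $\|G_0\|^p_{L^p_a}\lesssim J\delta^2$. On $Z_n$, the sequence $\one_{\{\zeta\}}-g_j$ equals $g-g_j$, and it also equals $-g_j$ if $n>N$. By \eqref{eq:high} and \eqref{eq:low}, its norm on $Z_n$ is $\lesssim2^{-|n-N-j|/p}\delta^{2/p}$. Averaging in $j$ and applying Young's inequality on $\Z$, we see that $E_0=\one_{\{\zeta\}}-G_0|_Z$ satisfies
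\[
\|E_0\|_p\lesssim J^{-1}J^{1/p}\delta^{2/p}=J^{-1/q}\delta^{2/p}.
\]
By ii), there is $G_1\in L^p_a$ that agrees with $E_0$ on $Z\setminus Z^i$ and has norm $\lesssim\|E_0\|_p$. Since restriction to $Z$ is bounded, $G=G_0+G_1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\Lambda\subset\DD^{2m}$ be the set of all $(\zeta_1,\dots,\zeta_m)\in Z\times\dots\times Z$ whose entries have $m$ different colors. As we saw, it satisfies Chang's condition.

\emph{The set $\Lambda$ is dual bounded.} By symmetry, it is enough to consider $\la=(\zeta_1,\dots,\zeta_m)$ with $\zeta_i\in Z^i$. For $l\ge1$, let $G_i^l$ and $E_i^l$ be given by Lemma \ref{lem:Z} iii) for $\zeta_i$ and $J=2^l$. Put also $G_i^0=0$ and $E_i^0=\one_{\{\zeta_i\}}$. Since $E_i^l\to0$ as $l\to\infty$, we have the pointwise telescoping identity
\begin{equation}\label{eq:tele}
\one_{\{\la\}}=\sum_{l\ge0}\sum_{i=1}^mE_1^{l+1}\otimes\dots\otimes E_{i-1}^{l+1}\otimes(E_i^l-E_i^{l+1})\otimes E_{i+1}^l\otimes\dots\otimes E_m^l .
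\end{equation}

Consider the term of index $(l,i)$. Its $i$-th factor is the restriction to $Z$ of $\phi_i=G_i^{l+1}-G_i^l$, and it is supported in $Z^i$. For $j\ne i$, Lemma \ref{lem:Z} ii) gives $\phi_j\in L^p_a$ that agrees with the $j$-th factor on $Z\setminus Z^i$, with norm at most a constant times the norm of that factor. Then $\phi_1\otimes\dots\otimes\phi_m$ agrees with this term at every point of $\Lambda$. Indeed, both vanish unless the $i$-th entry of the point lies in $Z^i$, and in that case the other entries lie in $Z\setminus Z^i$.

Extending each $\phi_j$ to $H^p(\DD^2)$, we obtain a function in $H^p(\DD^{2m})$ of norm
\[
\lesssim2^{l/p}\,2^{-l(m-1)/q}\mu_\la^{1/p}=2^{l(1-m/q)}\mu_\la^{1/p}.
\]
Since $m>q$, these functions can be summed over $l$ and $i$. By \eqref{eq:tele}, the sum $f_\la$ satisfies $f_\la|_\Lambda=\one_{\{\la\}}$, and $\|f_\la\|_p^p\lesssim\mu_\la$.

\emph{The set $\Lambda$ is not interpolating.} Let $A_Z$ and $A_\Lambda$ be the operators \eqref{eq:A} of $Z$ and $\Lambda$, and let $\eps>0$. By Lemma \ref{lem:Z} i) and Lemma \ref{lem:A}, there is a finitely supported $a$ on $Z$ with $\|a\|_q=1$ and $\|A_Za\|_q\le\eps$. Let $a^i=a\one_{Z^i}$ and $u_i=A_Za^i$, so that $\|u_i\|_q\lesssim1$. By Lemma \ref{lem:Z} ii),
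\[
1-\|a^i\|_q\le\|a-a^i\|_q\lesssim\|A_Z(a-a^i)\|_q\lesssim\eps+\|a^i\|_q .
\]
Hence $\|a^i\|_q\gtrsim1$ for all $i$, provided that $\eps$ is small. Define
\[
b=\sum_{\pi}\sgn(\pi)\,a^{\pi(1)}\otimes\dots\otimes a^{\pi(m)},
\]
where $\pi$ runs over the permutations of $\{1,\dots,m\}$. The terms have disjoint supports contained in $\Lambda$, so $\|b\|_q\gtrsim1$. On the other hand,
\[
A_\Lambda b(\xi_1,\dots,\xi_m)=\det[u_i(\xi_j)]_{i,j=1}^m,\qquad\xi_j\in\TT^2 .
\]
The determinant does not change if we replace $u_1$ by $u_1+\dots+u_m=A_Za$. Expanding it after this replacement, we get $\|A_\Lambda b\|_q\lesssim\eps$. So $A_\Lambda$ is not bounded below, and $\Lambda$ is not interpolating.

For the last statement, let $p=2$ and $d\ge6$. Let $T_j$ be multiplication by $\la_j$ on $\HH=\ell^2(\Lambda)$, and let $w$ be the constant sequence $1$. The synthesis operator of $\{T^{[k]}w\}_{k\in\Z^d}$ is $g\mapsto\cP g|_\Lambda$, which is bounded on $L^2(\TT^d)$. The synthesis operator of the forward orbit is the restriction map on $H^2(\DD^d)$. Thus condition ii) of Theorem \ref{thm:frames} holds, because $\Lambda$ is dual bounded, and condition i) fails.
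\end{proof}

\begin{remark}\label{rem:final}
\leavevmode
\begin{enumerate}[(a)]
\item Under Chang's condition, dual boundedness implies interpolation if $q\ge d-2$, and it does not if $q<\lfloor d/2\rfloor$. For $d\le4$ these two ranges cover all $1<p<\infty$. For $d\ge5$ a gap remains, and for frames the only undecided case is $d=5$.

\item Chang's condition characterizes the Carleson measures for Poisson integrals. According to the recent preprint \cite{Bidisc}, it is strictly stronger than the Carleson embedding for $H^2(\DD^2)$. We do not know whether Theorem \ref{thm:frames} remains true, even for $d=2$, if only the forward orbits are assumed to be Bessel. Our proof uses the stronger hypothesis in Lemma \ref{lem:A} and in Proposition \ref{prop:mult}.

\item In the implication ii) $\Rightarrow$ i) of Theorem \ref{thm:frames}, the finiteness of $n$ was used only to verify \eqref{eq:chang}. That implication therefore holds for countably many generators, provided that the forward orbits are Bessel and the set of joint eigenvalues satisfies Chang's condition.
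\end{enumerate}
\end{remark}

\end{document}
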